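\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vc}{\mathbf{c}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\eig}{eig}
\DeclareMathOperator{\coker}{coker}

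\title{Complexity Measures, Eigenvalues and\\ the Algebraic Natural Proofs Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forbes, Shpilka and Volk, and independently Grochow, Kumar, Saks and Saraf, asked whether some efficiently computable non-zero polynomial vanishes on the coefficient vectors of all small algebraic circuits. Such an \emph{algebraic natural proof} may be an arbitrary circuit. The classical examples are much more special: they write a circuit as a short sum of products, and apply a subadditive complexity measure.

We prove that this classical template is \emph{complete}. There is an algebraic natural proof against $\VP$ if and only if an efficiently computable subadditive measure, given by the directional degree of a polynomial, is super-polynomially smaller on balanced products than on generic polynomials. The proof gives algebraic analogues of the XOR lemma and of the Goldreich--Goldwasser--Micali construction. We also show that natural proofs exist if and only if small circuits can be told apart from generic polynomials by approximately \emph{counting the non-zero eigenvalues} of a linear matrix.

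We then prove the barrier unconditionally for determinants whose multiplicity at each point is within a constant factor of the corank. Branching programs of size $\polylog(N)$ form a succinct hitting set for all such $N$-variate determinants of quasipolynomial size. The barrier for general distinguishers remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

A barrier result says that a family of techniques cannot prove a desired lower bound. To interpret a barrier, or to prove one, it helps to know what the family contains. In this work we give a normal form for the family of algebraic natural proofs, and use related ideas to rule out a part of it.

\paragraph{Natural Proofs:} Razborov and Rudich~\cite{RR97} found that boolean lower bound proofs typically contain an efficient test separating easy truth tables from random ones. Sufficiently strong pseudorandom functions rule out such tests. Their barrier is convincing in large part because of the reductions behind it. Weak security can be amplified~\cite{Yao82}, and one secure stretching step can be iterated to give a pseudorandom function~\cite{GGM86}.

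\paragraph{Algebraic Natural Proofs:} Following Aaronson and Drucker~\cite{AD08}, an algebraic version of this theory was proposed by Forbes, Shpilka and Volk~\cite{FSV18} and by Grochow, Kumar, Saks and Saraf~\cite{GKSS17}. The test is now a polynomial, and its input is the coefficient vector of another polynomial. It is open whether such tests exist against general circuits. As pointed out in~\cite{FSV18}, the supporting reductions are missing as well. In particular, a direct translation of~\cite{GGM86} produces polynomials of exponential degree.

\paragraph{Our Work:} We supply reductions of both kinds. They show that the barrier is equivalent to a weak statement about a single multiplication gate. Equivalently, if any natural proof against general circuits exists, then there is one that applies a subadditive measure to a sum of products. We also construct succinct hitting sets, without assumptions, for a class of determinantal distinguishers that has no restriction on depth or on the number of times a variable is read.

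\subsection{Algebraic Natural Proofs}\label{sec:anp}

Throughout, $\F$ is a field of characteristic zero and circuits may use arbitrary constants from $\F$. Let $P_{n,d}$ be the space of $n$-variate polynomials of degree at most $d$. We identify a polynomial with its coefficient vector. A non-zero polynomial $D$ on $P_{n,d}$ is a \emph{natural proof}, or \emph{distinguisher}, against a class $\mathcal{C}\subseteq P_{n,d}$ if it vanishes on $\mathcal{C}$. Otherwise $\mathcal{C}$ \emph{hits} $D$.

We call a polynomial \emph{$\lambda$-efficient} if its degree and circuit size are both at most $2^\lambda$.

\begin{definition}[The Barrier]\label{def:barrier}
We say that \textbf{the barrier holds} if there is a constant $C$ such that, for all $n,d,\lambda\ge1$, the polynomials in $P_{n,d}$ with circuits of size $(n+d+\lambda)^C$ hit every non-zero $\lambda$-efficient polynomial on $P_{n,d}$.
\end{definition}

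This is a convenient restatement of \cite[Question 1.6]{FSV18}, which asks for a $\polylog(N)$-succinct hitting set for $N$-variate circuits of size $\poly(N)$, in the usual case where the distinguishers also have degree $\poly(N)$. See Fact~\ref{fact:same}.

\subsection{Complexity Measures}\label{sec:measures}

The classical proofs use a function $\mu$ with $\mu(f+g)\le\mu(f)+\mu(g)$. One shows that a small circuit is a short sum of products and that $\mu$ is small on each product. Usually $\mu(f)=\rank L(f)$, where $L$ is a linear map from polynomials to matrices~\cite{EGOW18}.

A general distinguisher does not come with such a function. We will extract from it a measure of the following kind.

\begin{definition}[Degree Measure]
Let $E$ be a non-zero homogeneous polynomial on a vector space $W$, and let $\vc$ be a vector of indeterminate coordinates for $W$. The \textbf{degree measure} of $E$ is
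\[
\mu_E(f)=\deg_t E(\vc+tf),\qquad f\in W .
\]
\end{definition}

This function is subadditive, and it equals $\deg E$ at a generic $f$ (Fact~\ref{fact:mu}). Given a circuit for $E$, it can be evaluated by choosing $\vc$ at random and interpolating in $t$. If $E$ is the determinant on the space of square matrices, then $\mu_E$ is the rank.

The products we need are the following. Let $W_{a,b}$ be the space of polynomials in $\vx=(x_1,\dots,x_n)$ and $\vy=(y_1,\dots,y_n)$ that are homogeneous of degree $a$ in $\vx$ and of degree $b$ in $\vy$. For $a\ge 2$, a \textbf{balanced product} is an element $uv\in W_{a,b}$, where $u$ and $v$ are bihomogeneous and have $\vx$-degree between $a/3$ and $2a/3$. The factors may have arbitrarily large complexity.

\subsection{Our Results}\label{sec:results}

For a square matrix $A$, let $\eig A=\deg_t\det(I+tA)$. This is the number of non-zero eigenvalues of $A$, counted with algebraic multiplicity. Our main theorem gives two characterizations of the barrier.

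\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[\textup{(B)}] The barrier holds.
\item[\textup{(M)}] \emph{Efficient measures cannot detect a single product.} There is a constant $C$ such that for all $n,\lambda\ge1$, $a\ge2$, $b\ge0$, and every non-zero homogeneous $\lambda$-efficient $E$ on $W_{a,b}$, some balanced product $f$ satisfies
\[
\mu_E(f)\ \ge\ \frac{\deg E}{(n+a+b+\lambda)^C}.
\]
\item[\textup{(E)}] \emph{Counting eigenvalues cannot detect small circuits.} There is a constant $C$ such that for all $n,d,\lambda\ge1$ and every linear map $A$ from $P_{n,d}$ to square matrices of order at most $2^\lambda$, some $f\in P_{n,d}$ with a circuit of size $K=(n+d+\lambda)^C$ satisfies
\[
\eig A(f)\ \ge\ \frac1K\max_{g\in P_{n,d}}\eig A(g).
\]
\end{enumerate}
\end{theorem}

Statements (M) and (E) look much weaker than (B). Hitting $E$ means reaching $\mu_E(f)=\deg E$ exactly. Statement (M) asks only for an inverse-polynomial fraction of $\deg E$, and it allows $f$ to have exponentially many free parameters.

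Statement (E) is \emph{true} if $\eig$ is replaced by $\rank$ (Proposition~\ref{prop:dense}). Thus the barrier turns on the difference between the algebraic and the geometric multiplicity of the eigenvalue zero. Our second theorem shows that once this difference is bounded, one gets a hitting set in the exact sense of~\cite{FSV18}. Write $\mult_pD$ for the order of vanishing of $D$ at $p$.

\begin{definition}[Tame Determinants]\label{def:tame}
Let $\ell\ge1$ be an integer. A square matrix $L$ of affine functions on $W$ with $\det L\not\equiv0$ is \textbf{$\ell$-tame} if
\[
\mult_p\det L\ \le\ \ell\cdot\corank L(p)\qquad\text{for all }p\in W .
\]
\end{definition}

The multiplicity is always at least the corank. The following matrices are $1$-tame.
\begin{itemize}
\item Matrices whose entries have linearly independent linear parts. These include the square partial derivative matrices of Nisan~\cite{Nis91} and Raz~\cite{Raz06}, after any invertible affine change of the coefficient space.
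\item For $\F=\mathbb{R}$, symmetric matrices whose linear part is positive definite at some point $e$. Indeed, $\det L(p+te)$ vanishes at $t=0$ to order exactly $\corank L(p)$. These include middle catalecticants and reduced Laplacians of connected graphs.
\item Block diagonal matrices whose blocks are $1$-tame.
\end{itemize}

\begin{theorem}\label{thm:tame}
The polynomials in $P_{n,d}$ computed by algebraic branching programs of size
\[
\poly(n,d)\cdot 2^{O(\ell)}\cdot\log(2M)
\]
hit $\det L$ for every $\ell$-tame $M\times M$ matrix $L$ on $P_{n,d}$.
\end{theorem}

For $d=n$ and $N=\dim P_{n,n}$, this hitting set is $\polylog(N)$-succinct whenever $M\le2^{\polylog(N)}$ and $\ell=O(\log\log N)$. No gap in rank is assumed: the theorem rules out even proofs in which easy polynomials lower the rank by just one. The same theorem without the dependence on $\ell$ would prove the full barrier, by Fact~\ref{fact:standard}.

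We do not prove or refute the full barrier, and we do not derive it from a standard cryptographic assumption.

\subsection{Techniques}

Suppose that $D$ vanishes on all sums of $r$ simple polynomials. Its least multiplicity on sums of $j$ of them is at most $\deg D$ for $j=0$ and at least $1$ for $j=r$. If $r\gg\log\deg D$, then this multiplicity barely changes at some step. The tangent cone of $D$ at that step has very small degree in every simple direction, and its degree measure is the one we want. In the contrapositive, summing a few independent copies of a weak generator gives a hitting set. This is our XOR lemma (Section~\ref{sec:cones}).

To obtain small circuits from products, we generate the factors recursively. Done naively, this multiplies the size by a polynomial at each of $\log d$ levels. We instead generate a whole tuple of polynomials at once, indexing the tuple by monomials in $\vy$. Splitting the $\vx$-degree makes the tuple longer, and splitting the $\vy$-degree shortens it again. Alternating the two steps keeps the size polynomial (Section~\ref{sec:ggm}).

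For Theorem~\ref{thm:tame} we first show that small branching programs reach a constant fraction of the rank of any linear matrix. The argument uses anticommuting matrices and a cyclic rotation of the factors of a product. Tameness then lets us apply this fact to the low-order terms of a Schur complement, which reduces the corank geometrically (Section~\ref{sec:tame}).

\subsection{Related Work}

Chatterjee, Kumar, Ramya, Saptharishi and Tengse~\cite{CKRST20} constructed natural proofs against easy polynomials with small integer coefficients. Kumar, Ramya, Saptharishi and Tengse~\cite{KRST22} proved the analogue of the barrier for $\VNP$, assuming that the permanent is exponentially hard. Andrews and Forbes~\cite{AF22} showed that every non-zero polynomial in a determinantal ideal can approximate a smaller determinant, and obtained generators for constant-depth circuits. Basing the barrier for $\VP$ on a compelling hardness assumption is still recorded as open in~\cite{GGLST26}. Proofs that $\VP\ne\VNP$ were announced in November 2026 (see the account in~\cite{Raz26}). We do not use them.

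Unconditional barriers for rank methods were proved for tensor and Waring rank in~\cite{EGOW18,GMOW19}. Our Lemma~\ref{lem:bilinear} is a bilinear version of the low-rank decompositions used there. For the particular rank measure used in the multilinear setting, full-rank polynomials with small circuits were given by Raz and Yehudayoff~\cite{RY08}, whose use of intervals motivates our rotation argument. Kush~\cite{Kus26} proved a barrier for multilinear branching programs.

Several of our tools have precedents. For hyperbolic polynomials, the directional degree at a point of hyperbolicity is the usual hyperbolic rank~\cite{Bra11}. Finding a step at which multiplicity is nearly stable is a standard device in algebraic and Diophantine geometry~\cite{Fal91,EKL95}. Sums of independent generators were used against low-degree polynomials in~\cite{BV10,Vio09}, with as many summands as the degree. Our recursion resembles the synthesizer trees of Naor and Reingold~\cite{NR99}. Sums of products with restricted degrees are studied in~\cite{Raz10,GGIL22}, and greedy approximation of symbolic rank in~\cite{BJP18}. The anticommutation identity we use is the Clifford matrix factorization of a quadric~\cite{BEH87}.

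\section{Preliminaries}\label{sec:prelim}

A \emph{cone} is a non-empty subset $Y$ of a vector space that is closed under multiplication by all scalars, including zero. We write $rY$ for the set of sums of $r$ elements of $Y$, with $0Y=\{0\}$. We write $H_a$ for the space of forms of degree $a$ in $\vx$. For a polynomial $D\neq0$, $\mult_pD$ is the least degree of a monomial of $D(p+\vc)$.

\begin{fact}\label{fact:standard}
The following are standard; see~\cite{SY10}.
\begin{enumerate}
\item If $D$ has $N$ variables, size $S$ and degree at most $\Delta\ge 1$, then each homogeneous component of $D(p+\vc)$ has size $O(\Delta(S+N))$.
\item Discarding the terms of degree greater than $d$ multiplies the size of a circuit or a branching program by at most $\poly(d)$.
\item The $M\times M$ determinant has circuits of size $\poly(M)$~\textup{\cite{Ber84}}.
\item Every $\lambda$-efficient polynomial is the determinant of an affine matrix of order $2^{O(\lambda^2)}$~\textup{\cite{VSBR83,Val79}}.
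\end{enumerate}
\end{fact}

\begin{fact}\label{fact:same}
Let $N=\binom{2n}{n}$. The barrier holds if and only if there is a constant $C$ such that, for every $c$ and all large $n$, the polynomials of size $n^C$ in $P_{n,n}$ hit all non-zero polynomials of size and degree at most $N^c$.
\end{fact}
\begin{proof}
For one direction, $N^c\le2^{n^2}$ for large $n$, so take $\lambda=n^2$. For the other, use $c=1$ and $n'=n+d+\lambda+O(1)$. A $\lambda$-efficient polynomial on $P_{n,d}$ is also a polynomial on $P_{n',n'}$ that ignores the additional coefficients, and $2^\lambda\le\binom{2n'}{n'}$. Take a polynomial of size $(n')^C$ that hits it, set the additional variables to zero, and truncate to degree $d$.
\end{proof}

\begin{fact}\label{fact:mu}
Let $E\ne0$ be homogeneous of degree $m$. For all $f,g$:
\begin{enumerate}
\item $\mu_E(f)=m-\mult_fE$. In particular, $\mu_E(f)=m$ if and only if $E(f)\neq0$.
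\item $\mu_E(f+g)\le\mu_E(f)+\mu_E(g)$.
\end{enumerate}
\end{fact}
\begin{proof}
Let $E_i$ be the degree-$i$ component of $E(f+\vc)$. Then $E(\vc+tf)=t^mE(f+\vc/t)=\sum_it^{m-i}E_i(\vc)$, which gives (1). The polynomial $E(\vc+tf+t'g)$ has degree at most $\mu_E(f)$ in $t$ and at most $\mu_E(g)$ in $t'$. Setting $t'=t$ gives (2).
\end{proof}

\section{Complexity Measures via Tangent Cones}\label{sec:cones}

In this section we turn an arbitrary distinguisher into a subadditive measure. The construction applies to any cone.

\begin{theorem}\label{thm:measure}
Let $Y\subseteq\F^N$ be a cone. Suppose that a non-zero polynomial $D$ of size $S$ and degree at most $\Delta$ vanishes on $rY$, where $r\ge 1$. Then there is a non-zero homogeneous polynomial $E$, of degree $m$ with $1\le m\le\Delta$ and of size $O(\Delta(S+N))$, such that
\[
\mu_E(y)\le\frac{\ln\Delta}{r}\cdot m\qquad\text{for all }y\in Y .
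\]
\end{theorem}
\begin{proof}
For $0\le j\le r$ let $m_j=\min_{p\in jY}\mult_pD$. All these numbers lie between $1$ and $\Delta$. The product of the $r$ ratios $m_{j+1}/m_j$ is therefore at least $1/\Delta$, so for some $j<r$,
\[
m_{j+1}\ \ge\ \Delta^{-1/r}m_j\ \ge\ \Big(1-\frac{\ln\Delta}{r}\Big)m_j .
\]
Choose $p\in jY$ with $\mult_pD=m_j$, and put $m=m_j$. Let $E$ be the degree-$m$ component of $D(p+\vc)$. It is non-zero, and has the stated size by Fact~\ref{fact:standard}.

Fix $y\in Y$. For every $\tau\in\F$ we have $p+\tau y\in(j+1)Y$. Hence $D(p+\tau y+\tau\vc)$ has no monomial of $\vc$-degree less than $m_{j+1}$. Since $\F$ is infinite, the same holds for the coefficient of each power of $\tau$. The coefficient of $\tau^m$ is $E(y+\vc)$. Thus $\mult_yE\ge m_{j+1}$, and Fact~\ref{fact:mu} gives $\mu_E(y)\le m-m_{j+1}\le m\ln\Delta/r$.
\end{proof}

The contrapositive is the promised amplification statement. The number of summands depends only logarithmically on the degree.

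\begin{corollary}[XOR Lemma for Hitting Sets]\label{cor:xor}
There is an absolute constant $c$ with the following property. Let $Y\subseteq\F^N$ be a cone and $\eta>0$. Suppose that for every non-zero homogeneous $E$ of degree at most $\Delta$ and size at most $c\Delta(S+N)$, some $y\in Y$ has $\mu_E(y)\ge\eta\deg E$. Then for $r>(\ln\Delta)/\eta$, the set $rY$ hits every non-zero polynomial of size $S$ and degree at most $\Delta$. \qed
\end{corollary}

\subsection{Counting Eigenvalues}

\begin{proposition}\label{prop:BE}
Statements \textup{(B)} and \textup{(E)} are equivalent.
\end{proposition}
\begin{proof}
Assume (B). Let $A$ be as in (E), and let $m=\max_g\eig A(g)$. The coefficient of $t^m$ in $\det(I+tA(\vc))$ is a non-zero polynomial in $\vc$. It is $O(n+d+\lambda)$-efficient, because $\dim P_{n,d}\le2^{n+d}$. Any $f$ that hits it has $\eig A(f)=m$. This gives (E).

Now assume (E), with constant $C$. Let $D\ne0$ be $\lambda$-efficient on $P_{n,d}$. By increasing $\lambda$ we may assume $\lambda\ge n+d$. Any polynomial $E$ obtained from $D$ by Theorem~\ref{thm:measure} is then $O(\lambda)$-efficient. It is therefore the determinant of an affine matrix of order at most $2^{\lambda'}$, for a fixed $\lambda'=O(\lambda^2)$.

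Let $K=(n+d+\lambda')^C$, and let $Y$ be the cone of scalar multiples of polynomials of size $K$ in $P_{n,d}$. Let $r=\lceil K\lambda\rceil+1$. The elements of $rY$ have size $\poly(n,d,\lambda)$, so it suffices to show that $rY$ hits $D$.

Suppose it does not. Theorem~\ref{thm:measure} gives $E$ of degree $m\ge1$ with $\mu_E<m/K$ on $Y$. Write $E(\vc)=\det(L_0+L_1(\vc))$, where $L_0$ is constant and $L_1$ is linear. Choose $q$ with $E(q)\ne0$, and define
\[
A(f)=(L_0+L_1(q))^{-1}L_1(f).
\]
This is linear in $f$, and $\det(I+tA(f))=E(q+tf)/E(q)$. Hence $\eig A(f)\le\mu_E(f)$ for all $f$, and $\eig A(f)=m$ whenever $E(f)\ne0$. So $\eig A$ is less than $m/K$ on $Y$ and has maximum $m$, which contradicts (E).
\end{proof}

\subsection{Measures Without Constructivity}

The efficiency requirement is essential in (M) and (E). Without it, degree measures separate a parametrized family from generic points almost as well as counting parameters does.

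\begin{proposition}\label{prop:exist}
Let $N\ge2$ and let $G:\F^s\to\F^N$ be a polynomial map of degree at most $\delta$. There is a non-zero homogeneous $E$ of degree $N$ such that $\mu_E\le4s\log_2(\delta N+1)$ on the image of $G$.
\end{proposition}
\begin{proof}
Let $j=\lfloor4s\log_2(\delta N+1)\rfloor$. We may assume $j<N$, and we put $q=N-j-1$. We require every partial derivative of $E$ of order $q$ to vanish on the image of $G$. By Euler's identity the derivatives of lower order then vanish there too, so $\mu_E\le N-(q+1)=j$.

This requirement consists of at most $\binom{q+N-1}{N-1}(\delta N+1)^s$ homogeneous linear equations in the $\binom{2N-1}{N-1}$ coefficients of $E$. There is a non-zero solution, because
\[
\frac{\binom{2N-1}{N-1}}{\binom{q+N-1}{N-1}}
=\prod_{i=1}^{N-1}\Big(1+\frac{j+1}{q+i}\Big)
\ge\Big(1+\frac{j+1}{2N}\Big)^{N-1}
\ge2^{(j+1)/4}>(\delta N+1)^s. \qedhere
\]
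\end{proof}

Take $G$ to be the coefficient map of a universal circuit~\cite{Raz10} of size $\poly(n)$ for $P_{n,n}$. The resulting measure is $N$ on generic polynomials and $\polylog(N)$ on small circuits. As in the proof of Proposition~\ref{prop:BE}, it gives an eigenvalue count with the same gap, possibly for a very large matrix. Taking $G$ to parametrize balanced products shows the same for (M).

\section{Succinct Hitting Sets via Balanced Products}\label{sec:ggm}

In this section we prove that (B) and (M) are equivalent, which completes the proof of Theorem~\ref{thm:main}. One direction is the classical argument.

\begin{lemma}\label{lem:decomp}
If $a\ge2$ and $f\in W_{a,b}$ has size $s$, then $f$ is a sum of $O(s(a+1)^2(b+1)^2)$ balanced products.
\end{lemma}
\begin{proof}
Split every gate into its bihomogeneous components of bidegree at most $(a,b)$. This gives a circuit of fan-in two with $O(s(a+1)^2(b+1)^2)$ gates, in which sums preserve bidegrees and products add them. We use induction on the number of gates other than leaves labeled $0$.

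If $f\neq0$, walk down from the output, always moving to a non-zero child of largest $\vx$-degree. Stop at the first gate of $\vx$-degree at most $2a/3$. Such a gate is reached because leaves have $\vx$-degree at most $1$. It computes a polynomial $u$ of $\vx$-degree greater than $a/3$. Replace this gate by a leaf labeled $0$, and let $f'\in W_{a,b}$ be the new output. Then $u$ divides $f-f'$, so $f-f'$ is a balanced product. Apply the induction hypothesis to $f'$.
\end{proof}

\begin{proposition}
Statement \textup{(B)} implies statement \textup{(M)}.
\end{proposition}
\begin{proof}
Regard $E$ as a polynomial on $P_{2n,a+b}$ that reads only the coefficients of bidegree $(a,b)$. By (B), and after taking a bihomogeneous component, there is $f\in W_{a,b}$ of size $\poly(n,a,b,\lambda)$ with $\mu_E(f)=\deg E$. Now apply Lemma~\ref{lem:decomp} and the subadditivity of $\mu_E$.
\end{proof}

For the rest of the section we assume (M). We work with $\nu$ variables in each of $\vx$ and $\vy$.

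\begin{lemma}\label{lem:onestep}
There is an integer constant $C_1$ such that, for all $2\le a\le\nu$ and $0\le b\le\nu$, sums of $r=\nu^{C_1}$ balanced products hit every non-zero $\nu^2$-efficient polynomial on $W_{a,b}$. The same holds with the roles of $\vx$ and $\vy$ exchanged.
\end{lemma}
\begin{proof}
Balanced products form a cone, and $\dim W_{a,b}\le2^{4\nu}$. Apply Corollary~\ref{cor:xor} with $S=\Delta=2^{\nu^2}$. The polynomials $E$ in that corollary are $O(\nu^2)$-efficient, so (M) supplies its hypothesis with $\eta=1/\poly(\nu)$. The last assertion follows by renaming the variables.
\end{proof}

\subsection{Two Reduction Steps}

Let $k_b=\binom{\nu+b-1}{b}$. Through its coefficients in $\vy$, an element of $W_{a,b}$ is a tuple of $k_b$ forms in $H_a$. Define
\[
V_{h,b}=\bigoplus_{a=0}^{h}W_{a,b}.
\]
An element of $V_{h,b}$ thus consists of $k_b$ forms in $\vx$ of each degree from $0$ to $h$. We call these forms its \emph{entries}.

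Fix the constant $e=C_1+3$. For $j<6e$ we have $k_{j+1}/k_j\ge\nu/(6e)$. Hence, for all sufficiently large $\nu$,
\begin{equation}\label{eq:room}
3r\nu^2(6e+1)\,k_j\le k_{j+e}\qquad(0\le j\le5e).
\end{equation}

\begin{construction}\label{con:steps}
Let $1\le h<\nu$. We define two polynomial maps. In both, every factor of every product is assembled from entries of the input, and no input entry is used twice.

\emph{Lowering the degree.} For $h\ge2$, the map $\Gamma^{\vx}_h:V_{\lfloor2h/3\rfloor,\,6e}\to V_{h,\,5e}$ is as follows. Its components in $W_{0,5e}$ and $W_{1,5e}$ are copied from input entries. For $2\le a\le h$, its component in $W_{a,5e}$ is
\[
\sum_{a/3\le a'\le2a/3}\ \sum_{b'=0}^{5e}\ \sum_{i=1}^r u_{a,a',b',i}\,v_{a,a',b',i},
\qquad u_{a,a',b',i}\in W_{a',b'},\quad v_{a,a',b',i}\in W_{a-a',5e-b'} .
\]

\emph{Shortening the tuple.} The map $\Gamma^{\vy}_h:V_{h,\,5e}\to V_{h,\,6e}$ has, for $0\le a\le h$, the component
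\[
\sum_{a'=0}^{a}\ \sum_{b'=2e}^{4e}\ \sum_{i=1}^r u_{a,a',b',i}\,v_{a,a',b',i},
\qquad u_{a,a',b',i}\in W_{a',b'},\quad v_{a,a',b',i}\in W_{a-a',6e-b'} .
\]
\end{construction}

Each map has at most $3r\nu^2(6e+1)$ factors and copied components. Each of these needs at most $k_{5e}$ entries in the first map, and at most $k_{4e}$ entries in the second. By~\eqref{eq:room}, the input has enough entries of every degree.

\begin{fact}[Succinctness]\label{fact:succinct}
For either map, all output entries can be computed from the input entries by $\poly(\nu)$ additions and multiplications in $\F[\vx]$.
\end{fact}

This holds because $e$ is constant, so only $\poly(\nu)$ monomials in $\vy$ occur.

\begin{lemma}[Hitting]\label{lem:stephit}
Let $\Gamma$ be either map of Construction~\ref{con:steps}. If $D$ is a non-zero $\nu^2$-efficient polynomial on its target space, then $D\circ\Gamma\not\equiv0$.
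\end{lemma}
\begin{proof}
Start from a point at which $D$ is non-zero, and treat its components $a=0,\dots,h$ in turn. Fix all components except the $a$-th. This leaves a non-zero $\nu^2$-efficient polynomial in the $a$-th component. The image of the $a$-th component of $\Gamma$ is either the whole space, or contains all sums of $r$ balanced products (balanced in $\vy$, in the case of $\Gamma^{\vy}_h$). By Lemma~\ref{lem:onestep} we can move the $a$-th component into this image while keeping $D$ non-zero. Different components of $\Gamma$ use disjoint inputs, so the final point lies in the image of $\Gamma$.
\end{proof}

\subsection{The Generator}

\begin{proposition}
Statement \textup{(M)} implies statement \textup{(B)}.
\end{proposition}
\begin{proof}
Let $D\ne0$ be $\lambda$-efficient on $P_{n,d}$. Take $\nu=n+d+\lambda+\nu_0$, where $\nu_0$ is a large constant. Define a linear surjection $\pi:V_{d,5e}\to P_{n,d}$ by adding up the first entry of each degree and setting $x_{n+1},\dots,x_\nu$ to zero. Then $D\circ\pi\not\equiv0$.

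Let $h_0=d$ and $h_{i+1}=\lfloor2h_i/3\rfloor$, stopping at $h_q=1$. Here $q=O(\log(2d))$. Consider
\[
G=\pi\circ\big(\Gamma^{\vx}_{h_0}\circ\Gamma^{\vy}_{h_1}\big)\circ\big(\Gamma^{\vx}_{h_1}\circ\Gamma^{\vy}_{h_2}\big)\circ\cdots\circ\big(\Gamma^{\vx}_{h_{q-1}}\circ\Gamma^{\vy}_{h_q}\big)\ :\ V_{1,5e}\to P_{n,d}.
\]
As a map on coefficient vectors, each $\Gamma$ has degree at most two and acts between spaces of dimension $2^{O(\nu)}$. It therefore has circuits of size $2^{O(\nu)}$. The composition of $D$ with any initial segment of the maps defining $G$ has size $2^{O(\nu)}$ and degree at most $2^{\lambda+2q}$. It is thus $\nu^2$-efficient when $\nu_0$ is large. Applying Lemma~\ref{lem:stephit} $2q$ times gives $D\circ G\not\equiv0$.

Choose $w\in V_{1,5e}$ with $D(G(w))\ne0$. The entries of $w$ are $\poly(\nu)$ constants and linear forms. By Fact~\ref{fact:succinct}, each of the $2q$ maps \emph{adds} $\poly(\nu)$ gates to a circuit computing all current entries. So $G(w)$ has size $\poly(\nu)=\poly(n,d,\lambda)$.
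\end{proof}

\section{Succinct Hitting Sets for Tame Determinants}\label{sec:tame}

We now prove Theorem~\ref{thm:tame}. Nothing in this section is conditional. The first two subsections develop an approximate statement about ranks, and the third makes it exact.

\begin{definition}
A set $Y\subseteq W$ is \textbf{$\gamma$-dense} if for every linear map $L$ from $W$ to matrices, of any dimensions, some $y\in Y$ has $\rank L(y)\ge\gamma\max_{f\in W}\rank L(f)$.
\end{definition}

Images under linear surjections of $\gamma$-dense sets are $\gamma$-dense.

A \emph{compression of cost $\kappa$} restricts every matrix $L(f)$ to a fixed subspace of codimension at most $\kappa$, and takes the quotient of its target by a fixed subspace of dimension at most $\kappa$. It replaces $L(f)$ by $PL(f)Q$ for constant matrices $P,Q$, and lowers each rank by at most $2\kappa$. For $p\in W$, let $L_p(f):\ker L(p)\to\coker L(p)$ be the map induced by $L(f)$. This is a compression of cost $\rank L(p)$.

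\begin{fact}\label{fact:augment}
For all but finitely many $\tau\in\F$,
\[
\rank L(p+\tau f)\ge\rank L(p)+\rank L_p(f).
\]
In particular, if $L(p)$ has the largest possible rank, then $L_p=0$ \textup{(Flanders~\cite{Fla62})}.
\end{fact}
\begin{proof}
Choose bases in which $L(p)=\left(\begin{smallmatrix}I&0\\0&0\end{smallmatrix}\right)$, and write $L(f)=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$, so that $e=L_p(f)$. The Schur complement of the upper left block of $L(p+\tau f)$ is $\tau\big(e-\tau c(I+\tau a)^{-1}b\big)$. The matrix in parentheses equals $e$ at $\tau=0$.
\end{proof}

\begin{lemma}\label{lem:greedy}
If $t\ge2$ is an integer and $Y$ is a $1/t$-dense cone, then $tY$ is $1/3$-dense.
\end{lemma}
\begin{proof}
Let $\rho$ and $\rho_j$ be the largest ranks of $L$ on $W$ and on $jY$. If $p\in jY$ attains $\rho_j$, then $L_p$ attains rank at least $\rho-2\rho_j$ on $W$. By density and Fact~\ref{fact:augment}, $\rho_{j+1}\ge\rho_j+(\rho-2\rho_j)/t$. Thus $\rho-2\rho_t\le(1-2/t)^t\rho\le\rho/3$.
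\end{proof}

\subsection{Bilinear Matrices of Small Rank}

In this subsection and the next, $A,B,A',B'$ denote matrix-valued linear maps. The \emph{inner dimension} of a product $A(u)B(v)$ is the number of columns of $A(u)$.

\begin{lemma}\label{lem:bilinear}
Suppose $\Phi(u,v)$ is a matrix-valued bilinear map whose rank is always at most $r$. After a compression of cost at most $r$,
\[
\Phi(u,v)=A(u)B(v)+A'(v)B'(u),
\]
where both inner dimensions are at most $r$.
\end{lemma}
\begin{proof}
Let $(u_0,v_0)$ maximize the rank. Write $\Phi=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$ in bases where $\Phi(u_0,v_0)=\left(\begin{smallmatrix}I&0\\0&0\end{smallmatrix}\right)$. By maximality, $e=ca^{-1}b$ as rational functions. Evaluate this identity at $(u_0+\sigma u,\,v_0+\tau v)$ and compare coefficients of $\sigma\tau$. Since $b$ and $c$ vanish at $(u_0,v_0)$, we get
\[
e(u,v)=c(u,v_0)\,b(u_0,v)+c(u_0,v)\,b(u,v_0).
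\]
The block $e$ is the required compression.
\end{proof}

A matrix of the form $A(u)B(v)$ may have large rank when it is extended linearly to all tensors. This cannot happen if it also factors in the opposite order.

\begin{lemma}\label{lem:clifford}
Suppose $\Phi(u,v)=A(u)B(v)=A'(v)B'(u)$ for all $u,v$, with inner dimensions $r$ and $r'$. Then every sum $\sum_{i=1}^h\Phi(u_i,v_i)$ has rank at most $r+r'$.
\end{lemma}
\begin{proof}
On the exterior algebra of $\F^h$, let $\alpha_i$ be multiplication by the $i$-th basis vector, and let $\beta_i$ be contraction with the $i$-th dual basis vector. Then $\alpha_i\beta_j+\beta_j\alpha_i=\delta_{ij}I_{2^h}$. Therefore
\begin{align*}
\Big(\sum_i\Phi(u_i,v_i)\Big)\otimes I_{2^h}
={}&\Big(\sum_iA(u_i)\otimes\alpha_i\Big)\Big(\sum_jB(v_j)\otimes\beta_j\Big)\\
&+\Big(\sum_jA'(v_j)\otimes\beta_j\Big)\Big(\sum_iB'(u_i)\otimes\alpha_i\Big).
\end{align*}
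The right-hand side has rank at most $(r+r')2^h$.
\end{proof}

\subsection{Algebraic Branching Programs Are Dense}

\begin{lemma}\label{lem:split}
Let $d\ge2$ be even, and let $k\ge d(n^2+1)+1$. The products $UV$ with $U,V\in H_{d/2}^{k\times k}$ are $1/12$-dense in $H_d^{k\times k}$.
\end{lemma}
\begin{proof}
Let $L$ be linear. Let $\rho$ be its largest rank, and let $R$ be its largest rank on products $UV$. Put $r=R/k$. We compress $L$ three times and then bound the rank of what remains.

\emph{Step 1: one outer product.} The products $UV$ are exactly the sums of $k$ outer products $uv^T$ with $u,v\in H_{d/2}^k$. Let $R_j$ be the largest rank on sums of $j$ of these. Some $j<k$ has $R_{j+1}-R_j\le r$. If $p$ attains $R_j$, then $\rank L_p(uv^T)\le r$ for all $u,v$, by Fact~\ref{fact:augment}. Apply Lemma~\ref{lem:bilinear}. After compressions of total cost at most $R+r$, we have
\begin{equation}\label{eq:two}
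L(uv^T)=A(u)B(v)+A'(v)B'(u),
\end{equation}
with inner dimensions at most $r$.

\emph{Step 2: rotating the cut.} Let $\mathcal{T}$ be the vector space whose basis consists of the triples $(i,j,z)$ with $i,j\in[k]$ and $z\in[n]^d$. For $S\subseteq[d]$ write $x_{z|S}=\prod_{s\in S}x_{z_s}$. Let $\mathbf{e}_1,\dots,\mathbf{e}_k$ be the standard basis vectors. The map $(i,j,z)\mapsto x_{z|[d]}\,\mathbf{e}_i\mathbf{e}_j^T$ is a linear surjection onto $H_d^{k\times k}$, and we use it to regard $L$ as a map on $\mathcal{T}$.

For $0\le t\le d/2$ let $S_t=\{t+1,\dots,t+d/2\}$, and let $\bar S_t$ be its complement in $[d]$. Define linear maps on $\mathcal{T}$ by
\[
\Phi_t(i,j,z)=A(x_{z|S_t}\mathbf{e}_i)\,B(x_{z|\bar S_t}\mathbf{e}_j),\qquad
\Psi_t(i,j,z)=A'(x_{z|\bar S_t}\mathbf{e}_j)\,B'(x_{z|S_t}\mathbf{e}_i).
\]
By~\eqref{eq:two}, $L=\Phi_t+\Psi_t$ for every $t$.

Fix $t<d/2$. View $\mathcal{T}$ as a tensor product, with first factor indexed by $(i,z|_{S_t})$ and second factor indexed by $(j,z|_{\bar S_t})$. Then $\Phi_t$ factors with the first argument on the left, and with inner dimension at most $r$. The set $S_{t+1}$ is obtained from $S_t$ by removing one position $s$ and adding one position $s'$. Hence
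\[
\Phi_{t+1}(i,j,z)=\sum_{\zeta,\zeta'\in[n]}
\Big(\delta_{z_s,\zeta}\,A(x_{\zeta'}x_{z|S_t\setminus\{s\}}\mathbf{e}_i)\Big)
\Big(\delta_{z_{s'},\zeta'}\,B(x_{\zeta}x_{z|\bar S_t\setminus\{s'\}}\mathbf{e}_j)\Big).
\]
So $\Phi_{t+1}$ factors in the same order, with inner dimension at most $n^2r$. In the same way, $\Psi_t$ and $\Psi_{t+1}$ factor in the opposite order, with inner dimensions at most $r$ and $n^2r$.

Since $\Phi_t-\Phi_{t+1}=\Psi_{t+1}-\Psi_t$, Lemma~\ref{lem:clifford} shows that this difference has rank at most $2(n^2+1)r$ everywhere on $\mathcal{T}$. Summing over $t$, the map $\Phi_0-\Phi_{d/2}$ has rank at most $d(n^2+1)r$ everywhere. By Fact~\ref{fact:augment}, a compression of at most this cost makes it zero. Apply this compression to $L$ and to all the $\Phi_t$ and $\Psi_t$, absorbing it into $A,B,A',B'$. We now have $\Phi_0=\Phi_{d/2}$, and hence also $\Psi_0=\Psi_{d/2}$.

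\emph{Step 3: the two halves commute.} For $g\in H_{d/2}$, let $\mathbf{A}(g)$ be the block column with blocks $A(g\mathbf{e}_i)$, and let $\mathbf{B}(g)$ be the block row with blocks $B(g\mathbf{e}_j)$. Since $S_{d/2}=\bar S_0$, the equality $\Phi_0=\Phi_{d/2}$ says that
\[
\varphi(g\otimes g'):=\mathbf{A}(g)\mathbf{B}(g')=\mathbf{A}(g')\mathbf{B}(g)\qquad\text{for all }g,g'\in H_{d/2}.
\]
The inner dimension is still at most $r$. By Lemma~\ref{lem:clifford}, $\varphi$ has rank at most $2r$ on all of $H_{d/2}\otimes H_{d/2}$. By Fact~\ref{fact:augment} we can therefore write
\[
\varphi(T)=P\,X(T)+X'(T)\,Q,
\]
where $P$ is constant with at most $2r$ columns and $Q$ is constant with at most $2r$ rows.

Every value of $\Phi_0$ has the form $\sum_{i,j}\varphi(T_{ij})_{ij}$, where the last subscript selects a block. In terms of the blocks of $P,X,X',Q$, this equals
\[
\sum_iP_i\Big(\sum_jX_j(T_{ij})\Big)+\sum_j\Big(\sum_iX'_i(T_{ij})\Big)Q_j ,
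\]
which has rank at most $4kr$. The same argument with $A'$ and $B'$ bounds the rank of $\Psi_0$ by $4kr$.

Adding the losses from the compressions gives
\[
\rho\le2R+2r+2d(n^2+1)r+8kr\le2R+10kr=12R. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:dense}
There is a $1/3$-dense cone in $P_{n,d}$ whose elements have algebraic branching programs of size $\poly(n,d)$.
\end{proposition}
\begin{proof}
First let $d$ be a power of two, and fix $k=d(n^2+1)+1$. Let $Y_1=H_1^{k\times k}$. For $a=1,2,4,\dots,d/2$, let $Y_{2a}$ consist of the sums of $108$ products $UV$ with $U,V\in Y_a$.

We claim that $Y_a$ is $1/3$-dense in $H_a^{k\times k}$. Suppose this holds for $a$, and let $L$ have largest rank $\rho$ on $H_{2a}^{k\times k}$. By Lemma~\ref{lem:split}, some product has $\rank L(UV)\ge\rho/12$. Now $L(UV)$ is linear in each of $U$ and $V$. We can therefore replace $U$, and then $V$, by an element of $Y_a$, losing a factor of three each time. The products of two elements of $Y_a$ are thus $1/108$-dense, and Lemma~\ref{lem:greedy} proves the claim for $2a$.

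The elements of $Y_d$ have branching programs with $d$ layers and width at most $k\cdot108^{\log_2d}\le kd^7$. Their $(1,1)$ entries form a $1/3$-dense cone in $H_d$.

For $P_{n,d}$, apply this with one additional variable $x_0$ and with $d$ rounded up to a power of two. Then set $x_0=1$ and discard the terms of degree greater than $d$. This is a linear surjection onto $P_{n,d}$, and it keeps the size polynomial by Fact~\ref{fact:standard}.
\end{proof}

\subsection{From Density to Hitting}

\begin{lemma}\label{lem:drop}
Let $Y\subseteq W$ be a $1/3$-dense cone, and let $L$ be a square affine matrix on $W$ with $\det L\not\equiv0$. Suppose that $\corank L(p)=\kappa\ge1$ and $\mult_p\det L\le\ell\kappa$. Put
\[
q=2\ell,\qquad\gamma=\frac{1}{2q(q+1)6^q}.
\]
Then some $y\in qY$ satisfies $\corank L(p+y)\le(1-\gamma)\kappa$.
\end{lemma}
\begin{proof}
Choose bases in which $L(p)=\left(\begin{smallmatrix}I&0\\0&0\end{smallmatrix}\right)$. Let $S(\vc)$ be the Schur complement of the upper left block of $L(p+\vc)$. It is a $\kappa\times\kappa$ matrix of rational functions, which are defined and vanish at $\vc=0$. Expand it as $S=\sum_{i\ge1}S_i$, with $S_i$ homogeneous of degree $i$.

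\emph{A term of low order has large rank.} Let $\mathbb{K}=\F(\vc)$, and take the Smith normal form of $S(t\vc)$ over $\mathbb{K}[[t]]$. Its $\kappa$ exponents add up to the order in $t$ of $\det S(t\vc)$, which is $\mult_p\det L\le\ell\kappa$. So at least $\kappa/2$ of the exponents are at most $q$. The number of such exponents depends only on $S(t\vc)$ modulo $t^{q+1}$. Hence $\sum_{i\le q}t^iS_i(\vc)$ has rank at least $\kappa/2$ over $\mathbb{K}(t)$. It follows that some $i\le q$ and some $f\in W$ satisfy
\[
\rank S_i(f)\ge\frac{\kappa}{2q}.
\]

\emph{This term has large rank on $qY$.} Let $\widetilde S$ be the symmetric $i$-linear map with $\widetilde S(g,\dots,g)=S_i(g)$ for all $g$. Starting from $(f,\dots,f)$, use density to replace the arguments one at a time. This gives $y_1,\dots,y_i\in Y$ with
\[
\rank\widetilde S(y_1,\dots,y_i)\ge3^{-i}\frac{\kappa}{2q}.
\]
The polarization identity is
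\[
i!\,\widetilde S(y_1,\dots,y_i)=\sum_{J\subseteq[i]}(-1)^{i-|J|}S_i\Big(\sum_{j\in J}y_j\Big).
\]
So some $y'=\sum_{j\in J}y_j\in qY$ has $\rank S_i(y')\ge6^{-q}\kappa/(2q)$.

\emph{The corank drops.} Let $\rho$ be the rank of $S(ty')$ over $\F(t)$. By the Smith normal form, $S(ty')=P(t)Q(t)$ over $\F[[t]]$ with inner dimension $\rho$. Taking the coefficient of $t^i$ shows that $\rank S_i(y')\le(i+1)\rho$. Therefore $\rho\ge\gamma\kappa$. For all but finitely many $\tau\in\F$,
\[
\corank L(p+\tau y')=\kappa-\rank S(\tau y')=\kappa-\rho .
\]
Take $y=\tau y'$ for such a $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Let $Y$ be the cone of Proposition~\ref{prop:dense}. Start at $p=0$, where the corank of $L$ is at most $M$. As long as $L(p)$ is singular, tameness lets us apply Lemma~\ref{lem:drop} and replace $p$ by $p+y$. After at most $\lfloor(\ln M)/\gamma\rfloor+1$ steps the corank is less than one, so $\det L(p)\ne0$. The final $p$ is a sum of $2^{O(\ell)}\log(2M)$ elements of $Y$, and so has a branching program of the stated size.
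\end{proof}

The proof uses tameness only at the points it visits, and these are all easy polynomials. It therefore constrains arbitrary determinantal natural proofs.

\begin{corollary}\label{cor:wild}
Let $L$ be any $M\times M$ affine matrix on $P_{n,d}$ with $\det L\not\equiv0$. Suppose that $\det L$ vanishes on all polynomials with branching programs of the size stated in Theorem~\ref{thm:tame}. Then one of these polynomials $p$ satisfies $\mult_p\det L>\ell\cdot\corank L(p)$. \qed
\end{corollary}

\section{Discussion and Open Problems}\label{sec:discussion}

By Theorem~\ref{thm:main}, a search for a natural proof against $\VP$ may be confined to subadditive measures that are small on balanced products. Conversely, a proof of the barrier only has to analyze one multiplication gate, and may lose a polynomial factor in doing so. The main open problem is to decide (M), or to derive it from a standard assumption. By Proposition~\ref{prop:exist}, any such derivation must use the circuit size of $E$, and not just its degree.

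The dependence on $\ell$ in Theorem~\ref{thm:tame} comes from the polarization step of Lemma~\ref{lem:drop}, and we expect that it can be made polynomial. A polylogarithmic dependence would prove the barrier, since every $M\times M$ affine matrix with non-zero determinant is $M$-tame.

Finally, Section~\ref{sec:ggm} relies on sharing gates between the entries of a tuple, so it produces circuits. We do not know whether (M) also implies that polynomial-size formulas or branching programs are succinct hitting sets. Our arguments also use truncation by total degree, and we have not proved the corresponding results for the space of multilinear polynomials used in~\cite{FSV18}.

\begin{thebibliography}{GGLST26}
\small

\bibitem[AD08]{AD08} S.~Aaronson and A.~Drucker. Arithmetic natural proofs theory is sought. Blog post, \emph{Shtetl-Optimized}, 2008.

\bibitem[AF22]{AF22} R.~Andrews and M.~A. Forbes. Ideals, determinants, and straightening: proving and using lower bounds for polynomial ideals. \emph{STOC}, 2022. arXiv:2112.00792.

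\bibitem[BEH87]{BEH87} R.-O. Buchweitz, D.~Eisenbud and J.~Herzog. Cohen--Macaulay modules on quadrics. \emph{Lecture Notes in Mathematics} 1273, 1987.

\bibitem[Ber84]{Ber84} S.~J. Berkowitz. On computing the determinant in small parallel time using a small number of processors. \emph{Information Processing Letters} 18, 1984.

\bibitem[BJP18]{BJP18} M.~Bl\"aser, G.~Jindal and A.~Pandey. A deterministic PTAS for the commutative rank of matrix spaces. \emph{Theory of Computing} 14, 2018.

\bibitem[Br\"a11]{Bra11} P.~Br\"and\'en. Obstructions to determinantal representability. \emph{Advances in Mathematics} 226, 2011.

\bibitem[BV10]{BV10} A.~Bogdanov and E.~Viola. Pseudorandom bits for polynomials. \emph{SIAM Journal on Computing} 39, 2010.

\bibitem[CKRST20]{CKRST20} P.~Chatterjee, M.~Kumar, C.~Ramya, R.~Saptharishi and A.~Tengse. On the existence of algebraically natural proofs. \emph{FOCS}, 2020.

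\bibitem[EGOW18]{EGOW18} K.~Efremenko, A.~Garg, R.~Oliveira and A.~Wigderson. Barriers for rank methods in arithmetic complexity. \emph{ITCS}, 2018. arXiv:1710.09502.

\bibitem[EKL95]{EKL95} L.~Ein, O.~K\"uchle and R.~Lazarsfeld. Local positivity of ample line bundles. \emph{Journal of Differential Geometry} 42, 1995.

\bibitem[Fal91]{Fal91} G.~Faltings. Diophantine approximation on abelian varieties. \emph{Annals of Mathematics} 133, 1991.

\bibitem[Fla62]{Fla62} H.~Flanders. On spaces of linear transformations with bounded rank. \emph{Journal of the London Mathematical Society} 37, 1962.

\bibitem[FSV18]{FSV18} M.~A. Forbes, A.~Shpilka and B.~L. Volk. Succinct hitting sets and barriers to proving algebraic circuits lower bounds. arXiv:1701.05328. Journal version in \emph{Theory of Computing} 14, 2018.

\bibitem[GGIL22]{GGIL22} F.~Gesmundo, P.~Ghosal, C.~Ikenmeyer and V.~Lysikov. Degree-restricted strength decompositions and algebraic branching programs. \emph{FSTTCS}, 2022.

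\bibitem[GGLST26]{GGLST26} M.~Garl\'ik, S.~Gryaznov, J.~Lu, R.~Santhanam and I.~Tzameret. Meta-mathematics of algebraic complexity. arXiv:2610.33938, 2026.

\bibitem[GGM86]{GGM86} O.~Goldreich, S.~Goldwasser and S.~Micali. How to construct random functions. \emph{Journal of the ACM} 33, 1986.

\bibitem[GKSS17]{GKSS17} J.~A. Grochow, M.~Kumar, M.~Saks and S.~Saraf. Towards an algebraic natural proofs barrier via polynomial identity testing. arXiv:1701.01717, 2017.

\bibitem[GMOW19]{GMOW19} A.~Garg, V.~Makam, R.~Oliveira and A.~Wigderson. More barriers for rank methods, via a ``numeric to symbolic'' transfer. \emph{FOCS}, 2019. arXiv:1904.04299.

\bibitem[KRST22]{KRST22} M.~Kumar, C.~Ramya, R.~Saptharishi and A.~Tengse. If VNP is hard, then so are equations for it. \emph{STACS}, 2022. arXiv:2012.07056.

\bibitem[Kus26]{Kus26} D.~Kush. An unconditional barrier for proving multilinear algebraic branching program lower bounds. arXiv:2604.00746, 2026.

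\bibitem[Nis91]{Nis91} N.~Nisan. Lower bounds for non-commutative computation. \emph{STOC}, 1991.

\bibitem[NR99]{NR99} M.~Naor and O.~Reingold. Synthesizers and their application to the parallel construction of pseudo-random functions. \emph{Journal of Computer and System Sciences} 58, 1999.

\bibitem[Raz06]{Raz06} R.~Raz. Separation of multilinear circuit and formula size. \emph{Theory of Computing} 2, 2006.

\bibitem[Raz10]{Raz10} R.~Raz. Elusive functions and lower bounds for arithmetic circuits. \emph{Theory of Computing} 6, 2010.

\bibitem[Raz26]{Raz26} R.~Raz. Exponential lower bounds for non-commutative circuits. arXiv:2612.06725, 2026.

\bibitem[RR97]{RR97} A.~A. Razborov and S.~Rudich. Natural proofs. \emph{Journal of Computer and System Sciences} 55, 1997.

\bibitem[RY08]{RY08} R.~Raz and A.~Yehudayoff. Balancing syntactically multilinear arithmetic circuits. \emph{Computational Complexity} 17, 2008.

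\bibitem[SY10]{SY10} A.~Shpilka and A.~Yehudayoff. Arithmetic circuits: a survey of recent results and open questions. \emph{Foundations and Trends in Theoretical Computer Science} 5, 2010.

\bibitem[Val79]{Val79} L.~G. Valiant. Completeness classes in algebra. \emph{STOC}, 1979.

\bibitem[Vio09]{Vio09} E.~Viola. The sum of $d$ small-bias generators fools polynomials of degree $d$. \emph{Computational Complexity} 18, 2009.

\bibitem[VSBR83]{VSBR83} L.~G. Valiant, S.~Skyum, S.~Berkowitz and C.~Rackoff. Fast parallel computation of polynomials using few processors. \emph{SIAM Journal on Computing} 12, 1983.

\bibitem[Yao82]{Yao82} A.~C. Yao. Theory and applications of trapdoor functions. \emph{FOCS}, 1982.

\end{thebibliography}

\end{document}
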